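\documentclass{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\newcommand{\topics}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbb{I}}

\title{Semi-Laminar Federated Assemblies:\\ A Short Proof with Exact Quotas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a \emph{federated assembly}, each parent assembly is drawn by lot from the
members of its child assemblies. The main theorem of Halpern, Procaccia, Shapiro
and Talmon concerns \emph{semi-laminar} instances, in which people organize by
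region and by topic. It shows that, under regularity conditions, one can give all
constituents equal chances and give each child its share of the seats in
expectation, while never falling more than one seat below that share rounded
down. We give a short proof through a simpler algorithm, whose analysis needs only
one estimate. The proof also removes the loss of one seat, drops two of the
regularity conditions, and halves the required assembly size.
\end{abstract}

\section{Introduction}

A \emph{citizens' assembly} deliberates on behalf of a population from which it is
chosen at random. Halpern, Procaccia, Shapiro and Talmon~\cite{HPST} proposed
linking such bodies into \emph{federations}, whose assemblies are staffed from the
assemblies below them. They ask for a lottery that treats the constituents of each
assembly equally and gives each child assembly a proportional number of seats, both
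in expectation (\emph{ex ante}) and, after rounding down, in every outcome
(\emph{ex post}).

Their main result, Theorem~3 of~\cite{HPST}, addresses \emph{semi-laminar}
instances. Here every region of a geographic hierarchy has one assembly per topic,
along with a general assembly drawn from these topic assemblies. Under regularity
conditions, they select all of the assemblies with the desired guarantees, except
that the ex post guarantee may be missed by one seat. Their algorithm has four
subroutines, and their proof checks in five separate places that a sample is no
larger than the set it is taken from.

\paragraph{Technical challenge and our results.}
A person who follows many topics has many routes into a general assembly. To
compensate, Halpern et al.\ split each topic assembly into a \emph{selectable} part,
tilted toward people with few topics, and an \emph{unselectable} part, tilted the
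other way. Only selectable members may enter the general assembly, and nobody is
selectable in two topics. We keep this idea and add two others.
\begin{itemize}
    \item \emph{Round both parts down.} The ideal sizes of the two parts are not
    integers. In~\cite{HPST} they are rounded at random, which is the source of the
    lost seat. We round both down and put the spare seat, if any, in a third part
    whose occupant is never promoted. All sizes are then constants.
    \item \emph{Count the people left out.} The selectable parts must have
    prescribed sizes, avoid the other parts, and avoid each other. This is one
    family of constraints more than standard dependent rounding can handle. But if
    we fix the sizes of the other parts and of the set of people left out, the size
    of the selectable part is determined and need not be imposed. One rounding then
    selects all topic assemblies of a region, by the same rule at leaves and at
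    internal regions.
\end{itemize}
The outcome is Theorem~\ref{thm:main}. It concerns a new polynomial-time algorithm,
which replaces Algorithm~3 of~\cite{HPST}. This algorithm provides every guarantee
of their theorem on every instance that their theorem covers, and it meets the ex
post guarantee with no loss. No result of~\cite{HPST} is used in the proof.

\paragraph{Related work.}
The closest work is~\cite{HPST}, and we know of no other proof of its main theorem.
We take from it the model, the two tilted parts and their weights, the bottom-up
order of selection, and the use of the rounding theorem of Budish, Che, Kojima and
Milgrom~\cite{BCKM}. That theorem is our only tool. It is a relative of unbiased
controlled rounding~\cite{Cox} and of dependent rounding in bipartite
graphs~\cite{GKPS}, and we recall its short proof in Appendix~\ref{app:rounding}.
Dividing a membership indicator by a sampling rate, as we do below, is the device of
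Horvitz and Thompson~\cite{HT}.

Other work treats the selection of a single assembly under quotas~\cite{FGGHP},
sequences of assemblies over time~\cite{KM}, and the apportionment of seats along a
tree~\cite{SSW}. These settings do not involve drawing an assembly from several
overlapping child assemblies.

\section{Model}

We follow~\cite{HPST}, specialized to semi-laminar instances. There is a rooted tree
$R$ of \emph{regions}, a finite set $\topics$ of \emph{topics}, and a finite set $N$
of people. Each person $i$ lives in one leaf of $R$ and follows a nonempty set
$T_i \subseteq \topics$. Let $N_r$ be the set of people who live in the subtree
rooted at $r$. Each region $r$ contributes the following nodes.
\begin{itemize}
    \item For each $t \in \topics$, a \emph{topic node} $(r,t)$ with population
    $N_{(r,t)} = \{i \in N_r : t \in T_i\}$. Its children are the nodes $(r',t)$ for
    the children $r'$ of $r$ in $R$. If there are any, their populations partition
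    $N_{(r,t)}$.
    \item A \emph{general node} $(r,*)$ with population $N_{(r,*)} = N_r$. Its
    children are the nodes $(r,t)$ for $t \in \topics$.
\end{itemize}
A node with children is a \emph{federation}. We are given an assembly size $n$, with
$|N_v| \ge n$ for every node $v$. An \emph{assembly assignment} chooses an
$n$-element set $A_v \subseteq N_v$ for each node $v$, subject to
\emph{inheritance}: every member of a federation's assembly belongs to the assembly
of one of its children.

For a person $i$ and a topic node $v$, define
\[
    a_i = \frac{1}{|T_i|}, \qquad b_i = 1 - a_i, \qquad
    w_v = \sum_{i \in N_v} a_i, \qquad
    \bar w_v = \sum_{i \in N_v} b_i = |N_v| - w_v .
\]
The \emph{share} of a child $c$ in a federation $f$ is obtained by dividing each
person equally among the children of $f$ that contain them. Thus
$q_{c,f} = |N_c|/|N_f|$ if $f$ is a topic node, and $q_{c,f} = w_c/|N_f|$ if $f$ is a
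general node. In both cases, the shares of the children of $f$ sum to $1$.

\medskip\noindent
\textbf{Desired Properties.}
Write $p_v = n/|N_v|$. A random assembly assignment satisfies
\begin{itemize}
    \item \emph{individual representation} if $\Pr[i \in A_v] = p_v$ for every node
    $v$ and every $i \in N_v$;
    \item \emph{ex ante child representation} if
    $\E|A_f \cap A_c| \ge n q_{c,f}$ for every federation $f$ and child $c$;
    \item \emph{ex post child representation} if, in every outcome,
    $|A_f \cap A_c| \ge \floor{n q_{c,f}}$ for every federation $f$ and child $c$.
\end{itemize}

\section{Ex Post Child Representation}

A family of sets is \emph{laminar} if any two of its members are disjoint or nested.
For a vector $\pi$, write $\pi(I) = \sum_{e \in I} \pi_e$. Running times assume
access to coins with rational bias.

\begin{lemma}[Budish et al.~\cite{BCKM}]\label{lem:rounding}
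Let $U$ be a finite set, let $\pi \in [0,1]^U$ be rational, and let $\F_1, \F_2$ be
laminar families of subsets of $U$. One can sample in polynomial time a set
$S \subseteq U$ such that $\Pr[e \in S] = \pi_e$ for all $e \in U$ and, in every
outcome,
\[
    \floor{\pi(I)} \le |S \cap I| \le \ceil{\pi(I)}
    \qquad \text{for all } I \in \F_1 \cup \F_2 .
\]
\end{lemma}

We call this \emph{rounding $\pi$ with respect to $\F_1$ and $\F_2$}. Note that
$|S \cap I| = \pi(I)$ whenever $I \in \F_1 \cup \F_2$ and $\pi(I)$ is an integer.

\subsection{Laminar Instances}

For intuition, suppose that there is one topic, and ignore the general nodes. Choose
the leaf assemblies uniformly at random. At a federation $f$, give the value
$p_f/p_c \le 1$ to each member of each child assembly $A_c$, and the value $0$ to
everyone else. By induction, each $i \in N_f$ has expected value $p_f$, and the
values in $A_c$ always sum to $n q_{c,f}$. Rounding while respecting these sums and
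their total $n$ gives all three properties. This is essentially Algorithm~2
of~\cite{HPST}.

The argument works because the numbers $\ind[i \in A_c]/p_c$ have mean $1$ and a
constant sum. For the general nodes, we will need numbers with mean $a_i$ and a
constant sum.

\subsection{Semi-Laminar Instances}

For each topic node $v$, we partition $N_v$ into four sets: the selectable part
$X_v$, the unselectable part $Y_v$, the spare part $Z_v$, and the set $O_v$ of people
left out. Ideally, $X_v$ and $Y_v$ would have sizes $p_v w_v$ and $p_v \bar w_v$.
Rounding these sizes down lowers the sampling rate from $p_v$ to, respectively,
\[
    \alpha_v = \frac{\floor{p_v w_v}}{w_v}
    \qquad\text{and}\qquad
    \beta_v = \frac{\floor{p_v \bar w_v}}{\bar w_v}.
\]

We process the regions from the bottom up. At region $r$, we build a table with one
row $(i,t)$ for each $i \in N_r$ and $t \in T_i$. With $v = (r,t)$, set
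\begin{equation}\label{eq:input}
    (x_{i,t},\, y_{i,t}) =
    \begin{cases}
        (a_i,\ b_i) & \text{if $r$ is a leaf,}\\[2pt]
        \bigl(\ind[i \in X_c]/\alpha_c,\ \ind[i \in Y_c]/\beta_c\bigr)
            & \text{if $c$ is the child of $v$ with $i \in N_c$.}
    \end{cases}
\end{equation}
Row $(i,t)$ consists of four cells, whose values sum to $1$:
\begin{center}
\begin{tabular}{cccc}
\toprule
$X$ & $Y$ & $Z$ & $O$\\
\midrule
$\alpha_v x_{i,t}$ & $\beta_v y_{i,t}$ &
$(p_v - \alpha_v) x_{i,t} + (p_v - \beta_v) y_{i,t}$ &
$1 - p_v (x_{i,t} + y_{i,t})$\\
\bottomrule
\end{tabular}
\end{center}
Let $\F_1$ be the family of rows. Let $\F_2$ consist of the following sets of cells:
\begin{enumerate}
    \item[(a)] for each topic $t$, three sets: its $Y$-cells, its $Z$-cells, and its
    $O$-cells;
    \item[(b)] for each topic $t$ and each child $c$ of $(r,t)$, the $O$-cells of the
    rows $(i,t)$ with $i \in N_c$;
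    \item[(c)] for each person $i$, the $X$-cells of the rows $(i,t)$ with
    $t \in T_i$.
\end{enumerate}
The sets in (a) and (c) are pairwise disjoint. The sets in (b) are pairwise disjoint,
and each lies inside a set from (a). Hence $\F_2$ is laminar. Algorithm~\ref{alg:main}
rounds this table and then draws the general assembly from the selectable parts.

\begin{algorithm}[t]
\caption{Selection for semi-laminar instances with exact ex post guarantees}
\label{alg:main}
\textbf{Input} A semi-laminar instance and an assembly size $n$\\
\textbf{Output} An assembly $A_v$ for every node $v$
\begin{algorithmic}[1]
\For{$r \in R$, children before parents}
    \State Round the table of $r$ with respect to $\F_1$ and $\F_2$, selecting one
    cell in each row.\label{lin:table}
    \For{$t \in \topics$, with $v = (r,t)$}
        \State Put each $i \in N_v$ in $X_v$, $Y_v$, $Z_v$ or $O_v$, according to the
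        cell selected in row $(i,t)$.
        \State $A_v \gets X_v \cup Y_v \cup Z_v$
        \State Give each member of $X_v$ the value $p_{(r,*)}/\alpha_v$.
    \EndFor
    \State Obtain $A_{(r,*)}$ by rounding these values with respect to
    $\{X_{(r,t)} : t \in \topics\}$ and $\{\bigcup_t X_{(r,t)}\}$.\label{lin:general}
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Consider a semi-laminar instance, an assembly size $n$, and numbers
$\varepsilon, \delta > 0$ such that
\begin{enumerate}
    \item[(i)] $\varepsilon |N_v| \le w_v \le (1-\varepsilon)|N_v|$ for every topic
    node $v$,
    \item[(ii)] $|N_c| \le (1-\delta)|N_f|$ for every federation $f$ and child $c$,
    and
    \item[(iii)] $n \ge 1/(\varepsilon\delta)$.
\end{enumerate}
Then Algorithm~\ref{alg:main} runs in polynomial time and returns an assembly
assignment that satisfies individual representation, ex ante child representation,
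and ex post child representation.
\end{theorem}

Theorem~3 of~\cite{HPST} assumes (i), (ii) and $n \ge 2/(\varepsilon\delta)$. It
further assumes that $|N_v| \ge 4n$ for all $v$, and that everyone shares both their
leaf region and their set of topics with some other person. Its ex post conclusion is
$|A_f \cap A_c| \ge \floor{n q_{c,f}} - 1$. Theorem~\ref{thm:main} therefore has
weaker hypotheses and a stronger conclusion.

\begin{proof}
Let $v$ be a topic node and let $f$ be a parent of $v$. By (i) and (iii), both
$p_v w_v$ and $p_v \bar w_v$ are at least $\varepsilon n \ge 1/\delta$, so rounding
them down loses at most a $\delta$ fraction of each. By (ii),
$p_f \le (1-\delta) p_v$. Therefore
\begin{equation}\label{eq:rates}
    0 < p_f \le \min(\alpha_v, \beta_v) \le \max(\alpha_v, \beta_v) \le p_v \le 1 .
\end{equation}
This applies to every topic node, since $(r,t)$ always has the parent $(r,*)$.

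We show by induction from the leaves that, at each region $r$, line~\ref{lin:table} is
well defined and the following hold for every topic node $v = (r,t)$:
\begin{enumerate}
    \item[(P1)] $|X_v| = \alpha_v w_v$ and $|Y_v| = \beta_v \bar w_v$ in every outcome;
    \item[(P2)] $\Pr[i \in X_v] = \alpha_v a_i$ and $\Pr[i \in Y_v] = \beta_v b_i$ for
    all $i \in N_v$;
    \item[(P3)] $X_v$ is disjoint from $X_{(r,t')}$ for all $t' \ne t$.
\end{enumerate}

\emph{The table.} For $v = (r,t)$ and $i \in N_v$, the numbers in~\eqref{eq:input}
satisfy
\begin{gather}
    \E x_{i,t} = a_i, \qquad \E y_{i,t} = b_i, \label{eq:mean}\\
    \sum_{j \in N_u} x_{j,t} = w_u, \qquad \sum_{j \in N_u} y_{j,t} = \bar w_u
    \qquad \text{if $u$ is $v$ or a child of $v$,} \label{eq:sum}\\
    p_v (x_{i,t} + y_{i,t}) \le 1, \qquad
    \sum_{t' \in T_i} \alpha_{(r,t')}\, x_{i,t'} \le 1 . \label{eq:cap}
\end{gather}
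If $r$ is a leaf, these follow from $a_i + b_i = 1$ and $|T_i|\, a_i = 1$, as all rates
are at most $1$. Otherwise, (P2) at the children gives~\eqref{eq:mean}. Next, (P1)
gives~\eqref{eq:sum} for each child, and summing over the children gives it for $v$.
Finally, each left-hand side in~\eqref{eq:cap} has at most one nonzero term: the first
because $X_c \cap Y_c = \emptyset$, and the second by (P3) at the child region
containing $i$. That term is a rate of a node divided by a rate of its child, and it is
at most $1$ by~\eqref{eq:rates}.

By~\eqref{eq:rates} and~\eqref{eq:cap}, all cells are nonnegative. Each row sums to
$1$, so Lemma~\ref{lem:rounding} applies and selects exactly one cell per row.
By~\eqref{eq:sum}, the $X$-, $Y$-, $Z$- and $O$-cells of topic $t$ sum to
\[
    \alpha_v w_v, \qquad \beta_v \bar w_v, \qquad
    n - \alpha_v w_v - \beta_v \bar w_v, \qquad |N_v| - n,
\]
respectively. These are integers, so by (a) the last three are the sizes of $Y_v$,
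$Z_v$ and $O_v$. The four sets partition $N_v$, so the first is the size of $X_v$. This
proves (P1) and $|A_v| = n$. Given the earlier roundings, each cell is selected with
probability equal to its value, so~\eqref{eq:mean} gives (P2). Constraint (c)
and~\eqref{eq:cap} give (P3), completing the induction.

\emph{Topic nodes.} Let $v = (r,t)$. For $i \in N_v$, \eqref{eq:mean} gives
\[
    \Pr[i \in A_v] = 1 - \Pr[i \in O_v] = p_v \E[x_{i,t} + y_{i,t}] = p_v .
\]
Now suppose that $v$ has children. A person in $N_v$ who is in none of their assemblies
has $x_{i,t} = y_{i,t} = 0$ and so lands in $O_v$, which proves inheritance. The
children have disjoint populations, so each child $c$ has
$|A_v \cap A_c| = |N_c| - |O_v \cap N_c|$. By~\eqref{eq:sum}, the cells of its set
in (b) sum to $|N_c| - p_v |N_c| = |N_c| - n q_{c,v}$. Hence $|A_v \cap A_c|$ has mean
$n q_{c,v}$ and is always at least $\floor{n q_{c,v}}$.

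\emph{General nodes.} Let $f = (r,*)$. By (P3), nobody receives two values in
line~\ref{lin:general}, and by~\eqref{eq:rates} the values lie in $[0,1]$. For each
child $v$ of $f$, (P1) shows that the values in $X_v$ sum to $p_f w_v = n q_{v,f}$.
The total is therefore $n$, so $A_f$ consists of $n$ people, all taken from the child
assemblies. Moreover, $|A_f \cap A_v| \ge |A_f \cap X_v|$, and the latter has mean
$n q_{v,f}$ and is always at least $\floor{n q_{v,f}}$. For $i \in N_f$, (P2) and (P3)
give
\[
    \Pr[i \in A_f]
    = \sum_{t \in T_i} \alpha_{(r,t)}\, a_i \cdot \frac{p_f}{\alpha_{(r,t)}}
    = p_f .
\]

Lastly, each region takes two roundings, each of at most $4|N||\topics|$ rational
numbers of polynomial bit length, so the running time is polynomial.
\end{proof}

\section{Discussion}

Conditions (i)--(iii) were used only to obtain~\eqref{eq:rates}. The algorithm thus
succeeds on any semi-laminar instance for which~\eqref{eq:rates} holds, where we may
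set $\beta_v = p_v$ if $\bar w_v = 0$. With a single topic we get
$\alpha_v = \beta_v = p_v$, and~\eqref{eq:rates} is automatic. The same proof therefore
also yields the unconditional guarantee for laminar instances in Theorem~2
of~\cite{HPST}.

With several topics, our method needs some room between the rates of a node and its
parents, in order to absorb the rounding down of the two parts. We do not know whether
the three properties are compatible on every semi-laminar instance. The question
of~\cite{HPST} about arbitrary directed acyclic graphs is also not settled here.

\begin{thebibliography}{9}

\bibitem{BCKM}
E.~Budish, Y.-K.~Che, F.~Kojima, and P.~Milgrom.
Designing random allocation mechanisms: Theory and applications.
\emph{American Economic Review}, 103(2):585--623, 2013.

\bibitem{Cox}
L.~H.~Cox.
A constructive procedure for unbiased controlled rounding.
\emph{Journal of the American Statistical Association}, 82(398):520--524, 1987.

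\bibitem{FGGHP}
B.~Flanigan, P.~G\"olz, A.~Gupta, B.~Hennig, and A.~D.~Procaccia.
Fair algorithms for selecting citizens' assemblies.
\emph{Nature}, 596:548--552, 2021.

\bibitem{GKPS}
R.~Gandhi, S.~Khuller, S.~Parthasarathy, and A.~Srinivasan.
Dependent rounding and its applications to approximation algorithms.
\emph{Journal of the ACM}, 53(3):324--360, 2006.

\bibitem{HPST}
D.~Halpern, A.~D.~Procaccia, E.~Shapiro, and N.~Talmon.
Federated assemblies.
\emph{Proceedings of the AAAI Conference on Artificial Intelligence},
39(13):13897--13904, 2025.
Theorem and algorithm numbers refer to arXiv:2405.19129.

\bibitem{HT}
D.~G.~Horvitz and D.~J.~Thompson.
A generalization of sampling without replacement from a finite universe.
\emph{Journal of the American Statistical Association}, 47(260):663--685, 1952.

\bibitem{KM}
Y.~H.~Kalayc{\i} and E.~Micha.
Temporal panel selection in ongoing citizens' assemblies.
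arXiv:2602.16194, 2026.

\bibitem{SSW}
U.~Schmidt-Kraepelin, W.~Suksompong, and S.~Wijaya.
On multi-level apportionment.
arXiv:2511.10000, 2025.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:rounding}}\label{app:rounding}

This is the standard flow argument~\cite{BCKM,GKPS}. Add $U$ to both families, discard
the empty set, and create a vertex for each member of $\F_1$ and a separate vertex for
each member of $\F_2$. Each family forms a tree under inclusion, rooted at $U$. Direct
the first tree away from its root and the second toward its root, and put flow $\pi(I)$
on the arc joining a set $I$ to its parent. For each $e \in U$, add an arc with flow
$\pi_e$ from the smallest member of $\F_1$ containing $e$ to the smallest member of
$\F_2$ containing $e$. Add an arc with flow $\pi(U)$ from the second root to the first.
Flow is conserved at every vertex.

By conservation, no vertex meets exactly one arc of nonintegral flow. As long as such
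arcs exist, they therefore contain a cycle, ignoring directions. Let $d_+, d_- > 0$ be
the amounts that can be pushed around this cycle in its two directions until one of its
arcs first becomes integral. Push $d_+$ in the first direction with probability
$d_-/(d_+ + d_-)$, and otherwise push $d_-$ in the second. This preserves conservation
and the expected flow on every arc, and it keeps each flow between the floor and the
ceiling of its initial value. Integral arcs never change, and at least one more arc
becomes integral. All flows remain multiples of $1/D$, where $D$ is a common
denominator of the entries of $\pi$.

After $O(|U|)$ steps the flow is integral. Let $S$ be the set of elements whose arcs
carry flow $1$. Then $\Pr[e \in S] = \pi_e$. By conservation, the arc that began with
flow $\pi(I)$ now carries $|S \cap I|$, which gives the required bounds. \qed

\end{document}
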